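# Exact high-SNR asymptotics for multiple-scattering MIMO channels under general fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=G_N\cdots G_1$ be a product of real or complex random matrices of arbitrary fixed sizes, with a continuous, rapidly decreasing joint density. We determine the exact leading term $K\,t^{-\beta d/2}(\log t)^q$ of $\mathbb E f(\sqrt t\,H)$, where $\beta=1$ for real and $\beta=2$ for complex entries. The constant $K$ is a Gamma product times an integral against an explicit measure. The result covers error and outage probabilities under Rician, correlated and dependent fading. For real Gaussian factors it proves a conjecture of Tian. For the Kronecker model of Shin and Win, $K$ contains one explicit, strictly Schur-convex factor for each correlation matrix.

## 1. Introduction

Shin and Win [1] study the double-scattering channel
$$n_S^{-1/2}\,\Phi_R^{1/2}W_2\Phi_S^{1/2}W_1\Phi_T^{1/2},$$
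where $W_1,W_2$ are independent Gaussian matrices. Their main theorem states that orthogonal space–time block codes have diversity order $n_Tn_Sn_R/\max(n_T,n_S,n_R)$.

**Best previous results.**

- Yang and Belfiore [2] showed that this value is in general only an upper bound. It is attained exactly when $2\max(n_T,n_S,n_R)+1\ge n_T+n_S+n_R$. They found the true order $d$, first for two factors and then for any number [3].
- The logarithmic power $q$ was found, for real matrices, by Aoyagi and Watanabe [4] (two factors) and Aoyagi [5] (any number). Pepin Lehalleur and Rimányi [6] related the exponent to the codimension of $\{H=0\}$ and to a quadratic integer program.
- Tian [7] recently found the leading constant for **i.i.d. complex Gaussian** entries, for the Frobenius and operator norms. For i.i.d. real Gaussian entries, [7] evaluates the Frobenius constant when $q\le1$ or some size equals $1$, and **conjectures** it in general. For the real operator norm it gives the order of magnitude.
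- The effect of correlation on the constant is known in special cases, such as one hop [8] and keyhole channels [9].

**What is new.**

1. We find the leading constant for every continuous, rapidly decreasing joint fading density and a wide class of performance measures. This holds for all sizes, all depths and both fields (Theorem 1 and Corollary 2). Resolution of singularities gives the existence of such constants for smooth data; here we identify them.
2. We prove Tian's conjecture, and also find the real operator-norm constant (Corollary 3).
3. We find the exact correlation penalty for the model of [1] at any depth (Theorem 4). This replaces the main theorem of [1] by the asymptotic equality (5).

**Method and credit.** We insert weights $|\det B_j|^{\beta a_j}$, which remove the logarithms for generic $a$. An approximate differential equation of Bernstein–Sato type gives an expansion that is uniform in $a$. We compute each term where it dominates, and then let the exponents collide. Lemma 9 is a weighted, measure-valued form of the Morse–Bott computation used in [7] for $q=0$. Section 6 justifies the residue rule proposed there. The cancellation of poles in that section is modelled on equivariant localization (Atiyah–Bott; Goresky–Kottwitz–MacPherson), but uses no result from that theory.

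## 2. Results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put
$$\beta=\dim_{\mathbb R}\mathbb F,\qquad \theta=\beta/2,\qquad g(n)=\prod_{i=1}^n\Gamma(\theta i).$$
We write $\|\cdot\|$ for the Frobenius norm, and $U(n)$ for the orthogonal or unitary group with Haar probability measure $dU$. Lebesgue measure is normalized by $\int_{\mathbb F}\exp(-|x|^2)\,dx=1$. A *standard Gaussian* matrix has density $\exp(-\|W\|^2)$. Empty products and determinants equal $1$. A function is *rapidly decreasing* if it is bounded by a multiple of $(1+\|x\|)^{-k}$ for every $k$.

Fix $N\ge1$ and $n_0,\dots,n_N\ge1$. For $G=(G_1,\dots,G_N)$ with $G_j\in\mathbb F^{n_j\times n_{j-1}}$, put $H(G)=G_N\cdots G_1$.

### 2.1 The exponents and the Gamma product

Let $m=\min_jn_j$, and fix an index $o$ with $n_o=m$. Put $\nu_j=n_{j-1}-m$ for $1\le j\le o$, and $\nu_j=n_j-m$ for $j>o$.

Let $z_1\ge\dots\ge z_m$ be the $m$ smallest elements of the multiset $\{\nu_k+i:1\le k\le N,\ i\ge1\}$. Define
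$$c_i=z_i+m-i,\qquad d=\sum_{i=1}^m c_i,$$
$$J=\{k:\nu_k<z_1\},\qquad \ell=|J|,\qquad b=\#\{i:z_i=z_1\},\qquad q=b(\ell-b).$$
The $c_i$ are the absolute slopes of the diversity–multiplexing tradeoff of [3].

A *composition* is a vector $e\in\mathbb Z_{\ge0}^N$ with sum $m$. For a composition $e$ and $a\in\mathbb C^N$, write $h_k=a_k+e_k$ and
$$C_e(a)=\sum_ka_ke_k+\sum_{k\le l}e_ke_l=\binom m2+\sum_k\sum_{i=1}^{e_k}(a_k+i),\tag{1}$$
$$\kappa_e(a)=\frac{\prod_kg(e_k)}{g(m)}\cdot\frac{\prod_{j\ne k}\prod_{i=1}^{e_k}\Gamma\big(\theta(h_j-h_k+i)\big)}{\prod_k\prod_{i=e_k+1}^{m}\Gamma\big(\theta(a_k+i)\big)}.\tag{2}$$
The product over $j\ne k$ runs over ordered pairs in $\{1,\dots,N\}$.

By (1), $\min_eC_e(\nu)=d$. The minimizers, called *optimal*, are
$$e_k(S)=(z_1-1-\nu_k)_++\mathbf 1_S(k),\qquad S\subset J,\quad |S|=b.$$
For $e=e(S)$ and $a=\nu$, exactly $q$ Gamma factors in (2) have argument $0$: those with $k\in S$, $j\in J\setminus S$ and $i=1$. All other arguments are positive. Let $\kappa^*$ be the value of (2) with these $q$ factors deleted, and put
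$$A=\kappa^*\prod_{i=0}^{b-1}\frac{i!}{(\ell-b+i)!}.\tag{3}$$

### 2.2 The limit measure

For $\alpha>-1$, define a measure on $\mathbb F^{r\times r}$ by
$$\mu_{r,\alpha}=\frac{|\det T|^{\beta\alpha}\,dT}{\gamma_r(\alpha)},\qquad \gamma_r(\alpha)=\frac{\prod_{i=1}^r\Gamma(\theta(\alpha+i))}{g(r)}.$$
In QR coordinates $T=UR$, it is the product of $dU$, Lebesgue measure on the entries above the diagonal, and the measures
$$\frac{2x^{\beta(\alpha+r+1-i)-1}\,dx}{\Gamma(\theta(\alpha+r+1-i))}\qquad\text{for }x=R_{ii}>0 .$$
Hence $\mu_{r,\alpha}$ extends, as a distribution, to an entire function of $\alpha$. At $\alpha=-1$ it is a positive measure, whose factor with $i=r$ is the unit mass at $0$. For $\alpha\ge-1$ and invertible $V,V'$,
$$\int \exp(-\|T\|^2)\,d\mu_{r,\alpha}=1,\qquad \int\phi(VTV')\,d\mu_{r,\alpha}=|\det VV'|^{-\beta(\alpha+r)}\int\phi\,d\mu_{r,\alpha}.\tag{4}$$

Given $e$, split $m\times m$ matrices into blocks $T^{kl}$ of size $e_k\times e_l$. For $0\le j\le N$, let $\prec_j$ be the order
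$$j+1\prec\dots\prec N\prec1\prec\dots\prec j.$$
Define linear spaces $\mathcal T_j$ with product measures $\lambda_j$ as follows.

- For $1\le j\le N$, $\mathcal T_j$ consists of the $T$ with $T^{kl}=0$ unless $k\preceq_jl\prec_jj$. For $k\ne j$, the block $T^{kk}$ carries $\mu_{e_k,h_j-h_k}$.
- $\mathcal T_0$ consists of the $T$ with $T^{kl}=0$ for $k>l$. The block $T^{kk}$ carries $\mu_{e_k,a_k}$.

All free off-diagonal blocks carry Lebesgue measure. Let $\Lambda_{e,a}$ be the image of $\prod_{j=0}^N dU_j\,\lambda_j(dT_j)$, with $U_j\in U(m)$, under
$$B_j=U_jT_jU_{j-1}^*\quad(1\le j\le N),\qquad X=U_NT_0U_0^*.$$

For the rectangular problem take $e=e(S)$ and $a=\nu$. Pad the matrices to sizes $n_j\times n_{j-1}$ and $n_N\times n_0$:
$$\widehat T_j=\begin{pmatrix}T_j&0\\ *&*\end{pmatrix}\ (1\le j\le o),\qquad \widehat T_j=\begin{pmatrix}T_j&*\\0&*\end{pmatrix}\ (j>o),\qquad \widehat T_0=\begin{pmatrix}T_0&0\\0&0\end{pmatrix}.$$
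Give the starred entries Lebesgue measure, and take $U_j\in U(n_j)$. The **limit measure** $\Lambda$ is the image of the resulting product measure under
$$G_j=U_j\widehat T_jU_{j-1}^*,\qquad X=U_N\widehat T_0U_0^*.$$
It has polynomial growth, has $(0,0)$ in its support, and is homogeneous of degree $\beta d$ in $X$. By (4), $\int\exp(-\|G\|^2-\|X\|^2)\,d\Lambda=1$.

### 2.3 Theorems

**Theorem 1.** Neither $A$ nor $\Lambda$ depends on $S$. Put $\mathcal I(t,F)=\int F(G,\sqrt t\,H(G))\,dG$.

(a) If $F$ is a Schwartz function, there is a polynomial $Q_F$ of degree at most $q$ such that, for every $\eta<1/2$,
$$\mathcal I(t,F)=t^{-\theta d}\big(Q_F(\log t)+O(t^{-\eta})\big)\qquad(t\ge1).$$
Its coefficient of degree $q$ is $A\int F\,d\Lambda$.

(b) If $F$ is Borel, rapidly decreasing and continuous $\Lambda$-almost everywhere, then
$$\lim_{t\to\infty}t^{\theta d}(\log t)^{-q}\,\mathcal I(t,F)=A\int F\,d\Lambda .$$

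Call a function $f(X)$ *admissible* in either of two cases:

- $f$ is continuous and rapidly decreasing;
- $f$ is the indicator of a compact neighbourhood of $0$ whose boundary meets each ray from $0$ once.

**Corollary 2 (general fading).** Let $G$ have a continuous, rapidly decreasing joint density $p$, and let $f$ be admissible. Then
$$\lim_{t\to\infty}t^{\theta d}(\log t)^{-q}\;\mathbb E f(\sqrt t\,H)=A\int p(G)f(X)\,d\Lambda .$$
The limit is positive if $p(0)>0$, $f\ge0$ and $f(0)>0$.

For example, $p$ can be any nondegenerate Gaussian density, with arbitrary mean and arbitrary covariance within and between hops. Indicators of norm balls and of the outage region $\{\log\det(I+XX^*)\le R\}$, $R>0$, are admissible. So is the exact maximum-likelihood error probability
$$f(X)=1-|\mathcal C|^{-1}\int\max_{c\in\mathcal C}\exp(-\|Y-Xc\|^2)\,dY$$
of any finite codebook $\mathcal C$ whose nonzero differences have rank $n_0$. This function is continuous, and the union bound gives Gaussian decay.

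**Corollary 3 (Tian's conjecture).** For independent standard Gaussian factors, as $x\downarrow0$,
$$\mathbb P(\|H\|^2\le x)\sim\frac{A}{\Gamma(\theta d+1)}\,x^{\theta d}\Big(\log\frac1x\Big)^q,$$
$$\mathbb P(\|H\|_{\rm op}^2\le x)\sim A\prod_{i=1}^m\frac{\Gamma(1+\theta(i-1))}{\Gamma(1+\theta(z_i+m-1))}\;x^{\theta d}\Big(\log\frac1x\Big)^q .$$

Our real entries have variance $1/2$. For $N(0,1)$ entries, the Frobenius constant is therefore $2^{-Nd/2}A/\Gamma(d/2+1)$. By (2) and (3), this is, factor by factor, the value $B\,K_1(e)$ conjectured in [7, §2.3]. For four real $2\times2$ factors it equals the predicted $1/576$.

Next, let $\Delta_i$ denote the $i$-th leading principal minor, and set $c_{m+1}=0$. For a positive definite matrix $\Phi$ of size $n\ge m$, define
$$\Psi(\Phi)=\int_{U(n)}\prod_{i=1}^m\Delta_i(U^*\Phi U)^{-\theta(c_i-c_{i+1})}\,dU .$$

**Theorem 4 (correlation).** Let
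$$H=\Phi_N^{1/2}W_N\Phi_{N-1}^{1/2}\cdots W_1\Phi_0^{1/2},$$
with independent standard Gaussian $W_j$ and positive definite $\Phi_j$. Let $f$ be admissible and depend only on singular values. Then
$$\lim_{t\to\infty}t^{\theta d}(\log t)^{-q}\;\mathbb Ef(\sqrt t\,H)=A\,\prod_{j=0}^N\Psi(\Phi_j)\int f(\widehat T_0)\,d\lambda_0 .$$
The function $\Psi$ is strictly convex, and strictly Schur-convex in the eigenvalues. In particular, $\Psi(\Phi)>1$ for every positive definite correlation matrix $\Phi\ne I$.

### 2.4 The Shin–Win channel

Take $\mathbb F=\mathbb C$ and $N=2$, so that $g(n)=\prod_{i<n}i!$. Sort $(n_T,n_S,n_R)$ as $m\le m'\le m''$, and let $s$ be their sum. The definitions specialize as follows.

- If $m''\ge m+m'$, then $d=mm'$, $q=0$ and
$$A=\frac{g(m''-m)\,g(m''-m')}{g(m'')\,g(m''-m-m')}.$$
- Otherwise $d=mm'-\lfloor(m+m'-m'')^2/4\rfloor$, $q=s\bmod2$ and
$$A=\prod_{j=0}^2\frac{g(\lfloor s/2\rfloor-n_j)\,g(\lceil s/2\rceil-n_j)}{g(n_j)}.$$

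Consider $M$-PSK with an orthogonal code of rate $\mathcal R$ at SNR $\bar\gamma$. By [1], the symbol error probability is $P_{\rm e}=\mathbb Ef(\sqrt t\,H)$, where
$$t=\frac{\bar\gamma\sin^2(\pi/M)}{n_Sn_T\mathcal R},\qquad f(X)=\frac1\pi\int_0^{\pi-\pi/M}\exp\Big(-\frac{\|X\|^2}{\sin^2\vartheta}\Big)d\vartheta .$$
Theorem 4 and the homogeneity of $\lambda_0$ give
$$\boxed{P_{\rm e}\sim A\,\Psi(\Phi_T)\Psi(\Phi_S)\Psi(\Phi_R)\;\frac{(\log t)^q}{t^{d}}\;\frac1\pi\int_0^{\pi-\pi/M}\sin^{2d}\vartheta\,d\vartheta .}\tag{5}$$

For the example $(4,3,2)$ of [1], we get $d=6$, $q=1$ and $A=1/12$. For $(2,2,2)$, we get $d=3$, $q=0$, $A=1$ and
$$\Psi(\Phi)=\frac{\log(\phi_1/\phi_2)}{\phi_1\phi_2(\phi_1-\phi_2)},$$
where $\phi_1,\phi_2$ are the eigenvalues of $\Phi$.

## 3. The square problem and its charts

In Sections 3–6, let $\mathcal M=\mathbb F^{m\times m}$, $B\in\mathcal M^N$ and $P(B)=B_N\cdots B_1$. For $F\in C_c^\infty(\mathcal M^N\times\mathcal M)$ and $\operatorname{Re}a_j>-1$, put
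$$I_a(\varepsilon,F)=\int F\big(B,P(B)/\varepsilon\big)\prod_j|\det B_j|^{\beta a_j}\,dB .$$
This is holomorphic in $a$. A family of test functions is *bounded* if their supports lie in one compact set and each derivative is uniformly bounded. We shall prove:

**Proposition 5.** For $0<\eta<1/2$ and $t\ge1$,
$$\frac{I_\nu(t^{-1/2},F)}{\prod_j\gamma_m(\nu_j)}=t^{-\theta d}\big(Q_F(\log t)+O(t^{-\eta})\big).$$
Here $Q_F$ is a polynomial of degree at most $q$. For every $S$, its coefficient of degree $q$ is $A\int F\,d\Lambda_{e(S),\nu}$. The implied constant and the coefficients of $Q_F$ are bounded on bounded families.

A *change of bases* is a map $B_j\mapsto V_jB_jV_{j-1}^{-1}$, $X\mapsto V_NXV_0^{-1}$. For a composition $e$, put $r_j=e_{j+1}+\dots+e_N$ and
$$\Sigma_e=\{B:\operatorname{rank}(B_j\cdots B_1)=r_j\text{ for }1\le j\le N\}.$$
These rank strata, also used in [7], partition $\{P=0\}$. The function
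$$\rho(B)=\sum_j\operatorname{rank}(B_j\cdots B_1)$$
is lower semicontinuous, and takes a constant value $\rho_e$ on $\Sigma_e$.

**Lemma 6.** Each point of $\Sigma_e$ has an open neighbourhood $\Omega$ with a diffeomorphism $\psi:Z\times\mathbb F^{C_e(0)}\to\Omega$, where $Z$ is open in a Euclidean space, such that:

1. $\psi(w,y)$ is affine in $y$, and its Jacobian does not depend on $y$.
2. For real $s$, replacing $y$ by $sy$ multiplies $P$ by $s$ and $\det B_j$ by $s^{e_j}$.
3. $\psi(w,0)\in\Sigma_e$, and $\rho(\psi(w,y))>\rho_e$ for $y\ne0$.

Moreover,
$$\mathcal O_e=\{B\in\Sigma_e:\operatorname{rank}B_j=m-e_j\text{ for all }j\}$$
is open and of full measure in the manifold $\Sigma_e$. It is a single orbit under changes of bases.

*Proof.* For $1\le j\le N$, use the partition $m=r_j+(m-r_j)$ to define
$$L_j=\begin{pmatrix}I&0\\ *&I\end{pmatrix},\qquad K_{j-1}=\begin{pmatrix}I&*\\0&I\end{pmatrix},\qquad B_j'=\begin{pmatrix}E_j&0\\0&(Y_j\ \ D_j)\end{pmatrix}.$$
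Here $E_j$ is invertible and $Y_j$ has $e_j$ columns. Put $L_0=K_N=I$ and
$$B_j''=K_jB_j'K_{j-1}^{-1},\qquad B_j=L_jB_j''L_{j-1}^{-1}.$$
Let $y=(Y_j)_j$, of dimension $\sum_je_j(m-r_j)=C_e(0)$. Let $w$ collect all the other entries. This defines $\psi$.

Let $\mathcal P_j$ be the set of matrices that are block upper triangular for the $j$-th partition and have invertible upper-left block. Left multiplication by the unitriangular matrix $K_j$ preserves $\mathcal P_j$, its Lebesgue measure, and the determinant of that block. Solving successively for $j=N,\dots,1$ shows that $(K,B')\mapsto B''$ is a diffeomorphism onto $\prod_j\mathcal P_j$.

Next, $B_jL_{j-1}=L_jB_j''$ is a block LU factorization. Solving successively for $j=1,\dots,N$ shows that $(L,B'')\mapsto B$ is a diffeomorphism onto an open set containing $\prod_j\mathcal P_j$. Each of the two maps has Jacobian $\prod_j|\det E_j|^{\beta(m-r_j)}$. This proves 1.

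Any point of $\Sigma_e$ lies in $\prod_j\mathcal P_j$ after a unitary change of bases. Indeed, choose the $j$-th basis so that its first $r_j$ vectors span $\operatorname{im}(B_j\cdots B_1)$, and so that $B_{j+1}$ is injective on the span of the first $r_{j+1}$. Thus unitary translates of this chart cover $\Sigma_e$.

For 2, let $s\neq0$ and $\delta_j=\operatorname{diag}(I_{r_j},sI_{m-r_j})$. Scaling $y$ replaces $B_j'$ by $\delta_jB_j'\delta_{j-1}^{-1}$. Since $\delta_0=I$ and $\delta_N=sI$, the claim follows. The case $s=0$ follows by continuity.

For 3, induction shows that the first $r_j$ rows of $B_j'\cdots B_1'$ are independent, so its rank is at least $r_j$. If $Y_1,\dots,Y_{j-1}$ vanish, this rank equals $r_j+\operatorname{rank}Y_j$. This proves 3.

Finally, at $y=0$ the chain $B'$ is the direct sum of the chain of surjections $(E_j\ \ 0)$ and the chain $(D_j)$. It lies in $\mathcal O_e$ exactly when every $D_j$ is injective, which is an open condition of full measure. Chains of surjections with given dimensions are all isomorphic, and so are chains of injections. Hence $\mathcal O_e$ is one orbit. ∎

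For $F$ supported in $\Omega\times\mathcal M$, put $F^s(w,y,X)=F(w,sy,X)$. Parts 1 and 2 give the exact identity
$$I_a(\varepsilon,F)=s^{\beta C_e(a)}I_a(\varepsilon/s,F^s)\qquad(s>0).\tag{6}$$

## 4. An approximate differential equation

Write $\partial=\varepsilon\,d/d\varepsilon$.

**Lemma 7.** Let $a$ range over a compact subset of $\{\operatorname{Re}a_j>-1\}$ on which
$$0\le\sigma<\beta\operatorname{Re}C_e(a)+1\quad\text{for all }e.$$
Then, uniformly in $a$, in $\varepsilon>0$, and over bounded families of $F$,
$$\prod_e\big(\partial-\beta C_e(a)\big)I_a(\varepsilon,F)=O(\varepsilon^\sigma).$$

*Proof.* The integral $I_a$ is uniformly bounded, and $\partial I_a(\varepsilon,F)=I_a(\varepsilon,-X\cdot\nabla_XF)$. So applying a factor $\partial-\beta C_e(a)$ only replaces a bounded family by another, without enlarging supports. In particular, the estimate is trivial for $\varepsilon$ bounded away from $0$.

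Let $\mathcal D_r$ be the product of the factors with $\rho_e\ge r$. We show by downward induction on $r$ that
$$\mathcal D_rI_a=O(\varepsilon^\sigma)\quad\text{for bounded families in }C_c^\infty(\{\rho\ge r\}\times\mathcal M).$$
This is vacuous for $r>Nm$, and $r=0$ is the lemma.

By a partition of unity in $B$, there are three cases. If the supports lie over $\{\rho>r\}$, the induction hypothesis applies. If they lie over $\{P\ne0\}$, then $I_a=0$ for small $\varepsilon$. In the remaining case they lie over a chart of some $\Sigma_e$ with $\rho_e=r$.

In that case, differentiating (6) at $s=1$ gives
$$(\partial-\beta C_e(a))I_a(\varepsilon,F)=I_a(\varepsilon,y\cdot\nabla_yF).$$
Suppose $\|y\|\le s_0$ on the supports. Choose $\chi\in C_c^\infty((1,2))$ with $\int\chi(u)\,du/u=1$. For $0<\|y\|\le s_0$ we have $1=\int_0^{s_0}\chi(\|y\|/s)\,ds/s$. Insert this and apply (6):
$$I_a(\varepsilon,y\cdot\nabla_yF)=\int_0^{s_0}s^{\beta C_e(a)}I_a(\varepsilon/s,F_s)\,ds,$$
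where
$$F_s(w,y,X)=\chi(\|y\|)\;y\cdot(\nabla_yF)(w,sy,X).$$
By part 3 of Lemma 6, the $F_s$ form a bounded family in $C_c^\infty(\{\rho>r\}\times\mathcal M)$. Apply $\mathcal D_{r+1}$ under the integral. The induction hypothesis bounds the result by a constant times
$$\varepsilon^\sigma\int_0^{s_0}s^{\beta\operatorname{Re}C_e(a)-\sigma}\,ds=O(\varepsilon^\sigma).$$
The remaining factors of $\mathcal D_r$ are absorbed into $F$. ∎

Fix $0<\eta<1/2$ and put $\sigma=\beta d+2\eta$. Non-optimal compositions have $C_e(\nu)\ge d+1$. So we can choose a polydisc $\mathcal U$ about $\nu$ on whose closure Lemma 7 applies and
$$\beta\operatorname{Re}C_e(a)<\sigma\ \text{ for optimal }e,\qquad \beta\operatorname{Re}C_e(a)>\sigma\ \text{ for all other }e.$$

**Lemma 8.** For $a\in\mathcal U$ and $0<\varepsilon\le1$,
$$I_a(\varepsilon,F)=M_a(\varepsilon,F)+O(\varepsilon^\sigma),$$
uniformly in $a$ and over bounded families, where $M_a$ is holomorphic in $a\in\mathcal U$. Where the numbers $C_{e(S)}(a)$ are distinct,
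$$M_a(\varepsilon,F)=\sum_S\omega_S(a,F)\,\varepsilon^{\beta C_{e(S)}(a)},\tag{7}$$
and each $\omega_S(\cdot,F)$ is meromorphic on $\mathcal U$.

*Proof.* Suppose $\operatorname{Re}c>\sigma$, $\phi(1)=O(1)$ and $(\partial-c)\phi=O(\varepsilon^\sigma)$. Integrating from $1$ gives $\phi=O(\varepsilon^\sigma)$. We may therefore remove the non-optimal factors from Lemma 7, one at a time. This gives
$$\mathcal DI_a=O(\varepsilon^\sigma),\qquad \mathcal D=\prod_S\big(\partial-\beta C_{e(S)}(a)\big).$$

For $\operatorname{Re}c<\sigma$, the operator
$$\phi\mapsto\int_0^\varepsilon(\varepsilon/u)^c\phi(u)\,\frac{du}u$$
is a right inverse of $\partial-c$. It preserves the bound $O(\varepsilon^\sigma)$ and holomorphic dependence on $a$. Applying these operators to $\mathcal DI_a$ produces a function $R_a=O(\varepsilon^\sigma)$, holomorphic in $a$, with $\mathcal DR_a=\mathcal DI_a$.

Set $M_a=I_a-R_a$. Then $\mathcal DM_a=0$, which gives (7). The coefficients are obtained from the holomorphic functions $\partial^iM_a(1,F)$ by solving a Vandermonde system, so they are meromorphic. ∎

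## 5. The coefficient of a dominant term

**Lemma 9.** Let $a\in\mathcal U$ be real. Suppose the numbers $C_{e(S')}(a)$ are distinct, and that $e=e(S)$ gives the smallest. Then
$$\frac{\omega_S(a,F)}{\prod_j\gamma_m(a_j)}=\kappa_e(a)\int F\,d\Lambda_{e,a}.\tag{8}$$

Moving one unit from $e_k>0$ to $e_j$ changes $C_e(a)$ by $h_j-h_k+1$. Minimality thus gives $h_j-h_k>-1$, so $\Lambda_{e,a}$ is a measure.

*Proof.* **Step 1: localization.** By Lemma 8,
$$\omega(F):=\omega_S(a,F)=\lim_{\varepsilon\to0}\varepsilon^{-\beta C_e(a)}I_a(\varepsilon,F).$$
This positive functional is a Radon measure carried by $\{P=0\}\times\mathcal M$. In a chart of $\Sigma_{e'}$, identity (6) gives
$$\omega(F)=s^{\beta(C_{e'}(a)-C_e(a))}\omega(F^s).$$
The scaling fixes $\{y=0\}$ pointwise. Hence $\omega(\Sigma_{e'}\times\mathcal M)=0$ for $e'\ne e$.

In a chart $\Omega$ of $\Sigma_e$, take $s=\varepsilon$ in (6), so that $\omega(F)=\lim I_a(1,F^\varepsilon)$. Apply this to $F=\phi(w,X)\chi_0(\|y\|)$, where $\phi\ge0$ and $\chi_0$ is a nonincreasing cutoff equal to $1$ near $0$. By monotone convergence, $\omega$ on this chart is the image of $\prod_j|\det B_j|^{\beta a_j}dB$ on $\Omega$ under
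$$\psi(w,y)\mapsto\big(\psi(w,0),\,P(\psi(w,y))\big).$$

Write $\psi(w,y)=B+\dot B$ with $B=\psi(w,0)$. By Lemma 6, the second component of this map is $X=dP_B(\dot B)$, and the weight is
$$\prod_j\Big|\lim_{s\to0}s^{-e_j}\det(B_j+s\dot B_j)\Big|^{\beta a_j}.\tag{9}$$
The Jacobian of $\psi$ equals its value at $y=0$. So the density of $\omega$ is (9) times the linear Jacobian that expresses $d\dot B$ in terms of tangential coordinates on $\Sigma_e$ and the normal coordinate $X$. This Jacobian does not depend on the choice of normal complement, because $dP_B$ vanishes on the tangent space of $\Sigma_e$. It suffices to compute it over $\mathcal O_e$.

**Step 2: flags.** Let $\mathcal F_j(k)$ be the sum of the coordinate blocks $l\preceq_jk$. These subspaces form a flag $\mathcal F_j$.

Suppose that, for $1\le j\le N$, the matrix $T_j\in\mathcal T_j$ has invertible blocks $T_j^{kk}$ for all $k\ne j$. Then $\ker T_j$ is block $j$, and $T_j$ maps $\mathcal F_{j-1}(k)$ onto $\mathcal F_j(k)$ for $k\ne j$. Therefore
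$$\mathcal F_j(k)=\ker(T_k\cdots T_{j+1})\quad(k>j),\qquad \mathcal F_j(k)=\operatorname{im}(T_j\cdots T_{k+1})\quad(k<j).$$
So the tuple $B_j=U_jT_jU_{j-1}^*$ lies in $\mathcal O_e$ and determines the flags $U_j\mathcal F_j$.

Each $\mathcal T_j$ is stable under changes of bases that preserve the flags. Hence the set of these tuples is stable under all changes of bases, and so it equals $\mathcal O_e$. This exhibits the orbit $\mathcal O_e$ as a bundle over a product of $N+1$ flag manifolds, with fibre coordinates $T_1,\dots,T_N$.

Near the standard flags, use coordinates $U_j=\exp(\xi_j-\xi_j^*)$, where $\xi_j^{kl}=0$ unless $l\prec_jk$. Put $t_{jk}=|\det T_j^{kk}|^\beta$ for $j\ne k$. We claim that, at the standard flags, $X$ ranges over $\mathcal T_0$ and $\omega$ has density
$$\prod_{j\ne k}t_{jk}^{\,h_j-h_k}\,\prod_k|\det X^{kk}|^{\beta a_k}\;d\xi\,dT\,dX.\tag{10}$$

We may assume that $T_1,\dots,T_N$ are block diagonal. Indeed, any two points of this fibre differ by a change of bases, which must preserve the flags. Factoring it shows that every point is obtained from a block diagonal one by a block unitriangular change of bases. Such a change preserves $\omega$ and all diagonal blocks. It also acts with determinant $1$ on the spaces of $\xi$, $T$ and $X$.

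**Step 3: the Jacobian.** The terms $\xi_j^*T_j$ and $T_j\xi_{j-1}^*$ lie in $\mathcal T_j$. Absorbing them into $\dot T_j$ has Jacobian $1$. Tangent vectors to $\mathcal O_e$ then take the form
$$\dot B_j^{kl}=\xi_j^{kl}T_j^{ll}-T_j^{kk}\xi_{j-1}^{kl}+\dot T_j^{kl}.$$
Since $T_j^{jj}=0$, for an arbitrary $\dot B$ the matrix $X=dP_B(\dot B)$ has blocks
$$X^{kl}=\sum_{k\le j\le l}T_N^{kk}\cdots T_{j+1}^{kk}\;\dot B_j^{kl}\;T_{j-1}^{ll}\cdots T_1^{ll}.\tag{11}$$
In particular $X\in\mathcal T_0$. Different block positions do not interact, so we treat them separately.

*Position $(k,k)$.* The variables $\dot T_j^{kk}$ account for $\dot B_j^{kk}$ with $j\ne k$. The block $\dot B_k^{kk}$ is normal. Converting it to $X^{kk}$ by (11) gives the factor
$$\prod_{j:\,j\ne k}t_{jk}^{-e_k}.$$

*Position $(k,l)$ with $k<l$.* The variables are $\dot T_j^{kl}$ for $j<k$ or $j>l$, and $\xi_j^{kl}$ for $k\le j<l$. Pairing each with $\dot B_j^{kl}$ gives a triangular system with Jacobian $\prod_{k\le j<l}t_{jl}^{e_k}$. The remaining block $\dot B_l^{kl}$ is normal. Converting it to $X^{kl}$ gives $\prod_{j>l}t_{jk}^{-e_l}\prod_{j<l}t_{jl}^{-e_k}$. The total is
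$$\prod_{j<k}t_{jl}^{-e_k}\prod_{j>l}t_{jk}^{-e_l}.$$

*Position $(l,k)$ with $k<l$.* The variables are $\dot T_j^{lk}$ for $k<j<l$, and $\xi_j^{lk}$ for $0\le j<k$ or $l\le j\le N$. Pair $\dot B_j^{lk}$ with $\xi_{j-1}^{lk}$ for $j\le k$, with $\dot T_j^{lk}$ for $k<j<l$, and with $\xi_j^{lk}$ for $j\ge l$. This system is triangular, with Jacobian
$$\prod_{j\le k}t_{jl}^{e_k}\prod_{j\ge l}t_{jk}^{e_l}.$$

Thus $dP_B$ identifies the normal space with $\mathcal T_0$. The last two factors multiply to $t_{kl}^{e_k}t_{lk}^{e_l}$, so the full Jacobian is $\prod_{j\ne k}t_{jk}^{e_j-e_k}$.

The limit in (9) equals $\det\dot B_j^{jj}\prod_{k\ne j}\det T_j^{kk}$. By (11), the weight (9) is therefore
$$\prod_k|\det X^{kk}|^{\beta a_k}\prod_{j\ne k}t_{jk}^{a_j-a_k}.$$
Multiplying by the Jacobian proves (10).

**Step 4: normalization.** Let $v$ be the total mass of the invariant measure on the manifold of flags $U\mathcal F_0$ that equals $d\xi_0$ at $\mathcal F_0$. The block QR decomposition $M=UT$ has Jacobian $\prod_k|\det T^{kk}|^{\beta r_k}$. Integrating $\exp(-\|M\|^2)$ gives $1=v\prod_k\gamma_{e_k}(r_k)$, so
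$$v=\frac{\prod_kg(e_k)}{g(m)}.$$
This does not depend on the order of the blocks, so it holds for all $N+1$ flag manifolds. By (10) and unitary invariance,
$$\omega=v^{N+1}\prod_k\gamma_{e_k}(a_k)\prod_{j\ne k}\gamma_{e_k}(h_j-h_k)\;\Lambda_{e,a}.$$
Divide by $\prod_j\gamma_m(a_j)$ and expand the $\gamma$'s. Their $g$-factors contribute $v^{-N}$, and the resulting constant is (2). ∎

## 6. Colliding exponents: proof of Proposition 5

Fix $S$. Lemma 9 applies to generic real $a\in\mathcal U$ satisfying
$$a_k-\nu_k<a_j-\nu_j\qquad\text{for all }k\in S,\ j\in J\setminus S.$$
These $a$ form a nonempty open subset of $\mathbb R^N$. Both sides of (8) are meromorphic on $\mathcal U$, because $\int F\,d\Lambda_{e,a}$ continues to an entire function of $a$ by §2.2. So (8) holds on $\mathcal U$, as an identity of meromorphic functions, for every $S$.

Put $a_k=\nu_k-x_k/\theta$ for $k\in J$, and $a_k=\nu_k$ otherwise. Write $\varepsilon=t^{-1/2}$, $\tau=\log t$, and
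$$x_S=\sum_{k\in S}x_k,\qquad \Pi_S(x)=\prod_{k\in S,\ j\in J\setminus S}(x_k-x_j).$$
The $q$ singular factors of $\kappa_{e(S)}(a)$ are $\Gamma(x_k-x_j)=\Gamma(1+x_k-x_j)/(x_k-x_j)$. Hence (7) becomes
$$\frac{M_a(t^{-1/2},F)}{\prod_j\gamma_m(a_j)}=t^{-\theta d+\sum_{k\in J}(z_1-1-\nu_k)x_k}\;\Xi(x,\tau),$$
where
$$\Xi(x,\tau)=\sum_S\frac{\phi_S(x)\exp(\tau x_S)}{\Pi_S(x)}.$$
Each $\phi_S$ is holomorphic near $0$, and $\phi_S(0)=\kappa^*\int F\,d\Lambda_{e(S),\nu}$, with $\kappa^*$ computed from $S$. By Lemma 8, **the sum $\Xi$ is holomorphic in a fixed neighbourhood of $x=0$, for every $\tau\ge0$.** We draw two consequences.

**The values $\phi_S(0)$ agree.** Multiply $\Xi$ by $x_k-x_j$, and restrict to a generic point of the hyperplane $x_k=x_j$. The result is zero.

The surviving terms come in pairs $S'\cup\{k\}$ and $S'\cup\{j\}$. The two terms in a pair have the same exponential and opposite nonzero denominators. Different pairs have linearly independent exponentials in $\tau$. Hence $\phi_{S'\cup\{k\}}=\phi_{S'\cup\{j\}}$ on the hyperplane, and in particular at $0$.

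Any two $b$-subsets of $J$ are connected by such exchanges. So all $\phi_S(0)$ have a common value $\phi_0$. Since $F$ is arbitrary, the measure $\kappa^*\Lambda_{e(S),\nu}$ does not depend on $S$. Integrating the Gaussian against it and using (4) shows that $\kappa^*$ does not depend on $S$ either.

**The value at $x=0$.** Fix $x$ with distinct coordinates. Since $\Pi_S$ is homogeneous of degree $q$, the value $\Xi(0,\tau)$ is the coefficient of $s^q$ in
$$\sum_S\frac{\phi_S(sx)\exp(s\tau x_S)}{\Pi_S(x)}.$$
It is therefore a polynomial $Q_F(\tau)$ of degree at most $q$. Its coefficient of $\tau^q$ involves only the values $\phi_S(0)$. So that coefficient is $\phi_0$ times the one obtained when every $\phi_S\equiv1$.

In that case, Laplace expansion along the last $b$ columns gives
$$\sum_S\frac{\exp(\tau x_S)}{\Pi_S(x)}=\frac{\det\big[1,\dots,x_k^{\ell-b-1},\ \exp(\tau x_k),\dots,x_k^{b-1}\exp(\tau x_k)\big]_{k\in J}}{\prod_{j<k\text{ in }J}(x_k-x_j)}.$$
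As $x\to0$, this tends to the determinant of Taylor coefficients,
$$\det\left[\frac{\tau^{\ell-b+i-j}}{(\ell-b+i-j)!}\right]_{i,j=0}^{b-1}=\tau^q\prod_{i=0}^{b-1}\frac{i!}{(\ell-b+i)!},$$
where $1/n!=0$ for $n<0$. To check the last equality, extract $\tau^q$ and multiply row $i$ by $(\ell-b+i)!$. Column $j$ becomes a monic polynomial of degree $j$ in $i$, so the determinant becomes the Vandermonde product $\prod_i i!$.

Thus the coefficient of $\tau^q$ in $Q_F$ is $A\int F\,d\Lambda_{e(S),\nu}$. Lemma 8 at $a=\nu$ gives the expansion with a uniform error term. For a bounded family of $F$, the expansion shows that $Q_F(\log t)$ is uniformly bounded on $1\le t\le2$. This bounds the coefficients of $Q_F$. ∎

## 7. Proofs of Theorem 1 and the corollaries

**Reduction to square matrices.** For $n\ge m$, the linear Blaschke–Petkantschin formula reads
$$\int_{\mathbb F^{n\times m}}\phi(M)\,dM=\iint\phi\Big(U\begin{pmatrix}B\\0\end{pmatrix}\Big)\,\mu_{m,n-m}(dB)\,dU.$$
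It follows by writing both sides in QR coordinates.

Start with $U_o=I$. Apply the formula to the first $m$ columns of $G_jU_{j-1}$, for $j=o+1,\dots,N$ in turn. Apply its adjoint to the first $m$ rows of $U_j^*G_j$, for $j=o,\dots,1$ in turn.

This represents $dG$ through $G_j=U_j\widehat B_jU_{j-1}^*$, where $B_j$ carries $\mu_{m,\nu_j}$ and is padded as in §2.2. Moreover,
$$H(G)=U_N\begin{pmatrix}P(B)&0\\0&0\end{pmatrix}U_0^*.$$
For $F\in C_c^\infty$, integrate out the $U_j$ and the starred entries. This gives $\widetilde F\in C_c^\infty(\mathcal M^N\times\mathcal M)$ with
$$\mathcal I(t,F)=\frac{I_\nu(t^{-1/2},\widetilde F)}{\prod_j\gamma_m(\nu_j)}.$$
The map $F\mapsto\widetilde F$ preserves bounded families. Absorbing the $m\times m$ unitaries into the larger ones shows that $\int\widetilde F\,d\Lambda_{e(S),\nu}=\int F\,d\Lambda$.

Proposition 5 now gives Theorem 1(a) for compactly supported $F$, uniformly over bounded families. Independence of $S$ follows from Section 6.

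**Schwartz functions.** Let $D=\beta\sum_jn_jn_{j-1}$. Rescaling $G$ gives
$$\mathcal I\big(t,F(\cdot/R)\big)=R^D\,\mathcal I(tR^{2N-2},F)\qquad(R\ge1).\tag{12}$$
A dyadic partition of unity writes a Schwartz function as $\sum_{i\ge0}F_i(\cdot/2^i)$, where $\{2^{ik}F_i\}_i$ is a bounded family for every $k$. Apply (12) and the uniform expansion to each term. The polynomial coefficients and the error terms are summable. The coefficients of degree $q$ sum to $A\int F\,d\Lambda$, since $\Lambda$ has polynomial growth. This proves (a).

**Part (b).** By (a), the positive measures $\Lambda_t=t^{\theta d}(\log t)^{-q}\mathcal I(t,\cdot)$ converge vaguely to $A\Lambda$.

Let $\mathcal B_R$ be the ball of radius $R$ in the variables $(G,X)$. The function $\mathcal I(t,\mathbf 1_{\mathcal B_1})$ is nonincreasing in $t$. So (12) gives, for $R\ge1$ and $t\ge2$,
$$\Lambda_t(\mathcal B_R)\le R^D\Lambda_t(\mathcal B_1)=O(R^D).$$
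The tails of a rapidly decreasing $F$ are therefore uniformly negligible. The portmanteau theorem gives (b). ∎

**Proof of Corollary 2.** Apply (b) to $F=p(G)f(X)$. For an indicator $f$, we must check that the boundary of its set is null. The positive dilates of this boundary are disjoint. Since $\Lambda$ is locally finite and homogeneous in $X$, they must all be null. Positivity holds because $(0,0)$ lies in the support of $\Lambda$. ∎

**Proof of Corollary 3.** For standard Gaussian factors and $f$ depending only on singular values, (4) shows that the constant in Corollary 2 is $A\int f(\widehat T_0)\,d\lambda_0$. Homogeneity and (4) give
$$\lambda_0\{\|T\|\le1\}=\frac1{\Gamma(\theta d+1)}.$$
This proves the first formula, with $t=1/x$.

Let $u=\lambda_0\{\|T\|_{\rm op}\le1\}$, and let $R$ be upper triangular with positive diagonal. Applying (4) to each block column gives $\int\phi(TR^{-1})\,d\lambda_0=\chi(R)\int\phi\,d\lambda_0$, where
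$$\chi(R)=\prod_k(\det R^{kk})^{\beta(\nu_k+e_1+\dots+e_k)}=\prod_{i=1}^mR_{ii}^{\beta(z_i'+i-1)}.\tag{13}$$
Here $z_i'=h_k+1-r$ when $i$ is the $r$-th coordinate of block $k$, so $z'$ is a permutation of $z$. In particular,
$$\lambda_0\{T^*T\le R^*R\}=u\,\chi(R).$$

Now let $Y=R^*R$ be random, with density proportional to $\exp(-\operatorname{tr}Y)$ on the positive definite cone. Translation gives $\mathbb P(Y\ge T^*T)=\exp(-\|T\|^2)$. By Fubini and (4), $1=u\,\mathbb E\chi(R)$.

By the Bartlett decomposition, the $R_{ii}^2$ are independent Gamma variables of shape $1+\theta(m-i)$. Hence
$$\mathbb E\chi(R)=\prod_{i=1}^m\frac{\Gamma(1+\theta(z_i'+m-1))}{\Gamma(1+\theta(m-i))},$$
which proves the second formula. ∎

## 8. Proof of Theorem 4

We use Harish-Chandra's symmetry of spherical functions [10, Ch. IV, Theorem 4.3], in the following form. Let $\Phi$ be positive definite of size $n$. Write $U^*\Phi^{-1}U=R^*R$, with $R$ upper triangular with positive diagonal. Then
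$$\int_{U(n)}\prod_{i=1}^nR_{ii}^{\beta(y_i+i)}\,dU\quad\text{is a symmetric function of }y\in\mathbb R^n.\tag{14}$$

Apply Corollary 2 to $G_j=\Phi_j^{1/2}W_j$ and the admissible function $X\mapsto f(X\Phi_0^{1/2})$. We show that the $\Lambda$-integral splits into one factor for each $j=0,\dots,N$.

Fix $j$ and put $n=n_j$. Number the coordinates of $\mathbb F^n$ block by block, in the order $\prec_j$. Place the block $\star$ of the $n-m$ padding coordinates last if $j>o$, and first otherwise. Let $u_k$ be the number of coordinates that precede block $k$, and put
$$s_k=h_k+u_k+m-n\quad(1\le k\le N),\qquad s_\star=u_\star.$$
In this numbering, write $U_j^*\Phi_j^{-1}U_j=R^*R$.

**The case $j\ge1$.** The density of $G_j$ at $U_j\widehat T_jU_{j-1}^*$ is
$$(\det R)^{\beta n_{j-1}}\exp(-\|R\widehat T_j\|^2).$$
Left multiplication by $R$ preserves the space of matrices $\widehat T_j$, and acts triangularly on its block rows. By (4), the integral of $\exp(-\|R\widehat T_j\|^2)$ is
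$$\prod_k(\det R^{kk})^{-\beta w_k}.$$
Here $w_k$ is the number of free columns in block row $k$, plus $h_j-h_k$ when $k\ne\star$.

- If $j>o$, a block row $k\ne\star$ has $n_{j-1}-u_k-e_j$ free columns, and $h_j=n-m+e_j$. Block row $\star$ has $n_{j-1}-m$ free columns.
- If $j\le o$, a block row $k\ne\star$ has $n-u_k-e_j$ free columns, and $h_j=n_{j-1}-m+e_j$. Block row $\star$ has $n_{j-1}$ free columns.

In every case $w_k=n_{j-1}-s_k$. So integrating the density over $\widehat T_j$ gives $\prod_k(\det R^{kk})^{\beta s_k}$.

**The case $j=0$.** Since $f$ depends only on singular values, $f(X\Phi_0^{1/2})=f(\widehat T_0R^{-1})$. The zero columns $\star$ come first, so they stay zero. Here $s_\star=0$ and $s_k=\nu_k+e_1+\dots+e_k$. By (13), integration over $T_0$ gives
$$\prod_k(\det R^{kk})^{\beta s_k}\int f(\widehat T_0)\,d\lambda_0.$$

**Averaging over $U_j$.** Each factor depends on $U_j$ alone, and its average has the form (14). For the $r$-th coordinate of block $k$, we have $y_i=h_k-r+m-n$. For the $r$-th coordinate of $\star$, we have $y_i=-r$. Thus $y$ is a permutation of
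$$\big(-1,\dots,-(n-m),\ z_m+m-n-1,\ \dots,\ z_1+m-n-1\big).$$
By (14), the average equals
$$\int\prod_{i=1}^mR_{n+1-i,\,n+1-i}^{\,\beta c_i}\,dU.$$
The trailing $i\times i$ principal minor of $U^*\Phi_jU=R^{-1}(R^{-1})^*$ is $\prod_{r>n-i}R_{rr}^{-2}$. Reversing the coordinates, which preserves Haar measure, identifies the average with $\Psi(\Phi_j)$. This proves the limit formula.

**Convexity.** Each difference $c_i-c_{i+1}$ is positive, and each function $-\log\Delta_i(U^*\Phi U)$ is convex in $\Phi$. On the segment joining two distinct matrices, $-\log\Delta_1(U^*\Phi U)$ is strictly convex for a set of $U$ of positive measure. Summing with the weights $\theta(c_i-c_{i+1})$, exponentiating and integrating shows that $\Psi$ is strictly convex.

The function $\Psi$ is also unitarily invariant. So it is a symmetric, strictly convex function of the eigenvalues, and hence strictly Schur-convex. Finally, the eigenvalues of a correlation matrix majorize $(1,\dots,1)$, and $\Psi(I)=1$. ∎

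## References

1. H. Shin and M. Z. Win, *MIMO diversity in the presence of double scattering*, arXiv:cs/0511028; IEEE Trans. Inf. Theory 54 (2008).
2. S. Yang and J.-C. Belfiore, *Diversity-multiplexing tradeoff of double scattering MIMO channels*, arXiv:cs/0603124.
3. S. Yang and J.-C. Belfiore, *Diversity of MIMO multihop relay channels*, arXiv:0708.0386.
4. M. Aoyagi and S. Watanabe, *Stochastic complexities of reduced rank regression in Bayesian estimation*, Neural Networks 18 (2005).
5. M. Aoyagi, *Consideration on the learning efficiency of multiple-layered neural networks with linear units*, Neural Networks 172 (2024).
6. S. Pepin Lehalleur and R. Rimányi, *Geometry of the fibers of the multiplication map of deep linear neural networks*, arXiv:2411.19920.
7. J. Tian, *Small-ball asymptotics of Gaussian matrix products: Open Fermi shells and the Grassmannian*, arXiv:2611.22414.
8. G. Yang, H. Zhang, Z. Shi, S. Ma and H. Wang, *Asymptotic outage analysis of spatially correlated Rayleigh MIMO channels*, arXiv:1904.06872.
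9. G. Levin and S. Loyka, *On the outage capacity distribution of correlated keyhole MIMO channels*, IEEE Trans. Inf. Theory 54 (2008).
10. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
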